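\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,mathabx}
\usepackage[all]{xy}

\newcommand{\ga}{\gamma}
\newcommand{\ra}{\rightarrow}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Contact elements, surgeries, and Floer excisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Li's theorem that the Floer excision map in sutured monopole Floer homology preserves contact elements. The proof, which follows a scheme of Baldwin and Sivek, consists of one commutative square, and it never cuts or re-glues a contact structure along the excision tori. It applies to all reduced arc configurations and gives an explicit bound on the genus required. We also give a direct proof of Li's connected sum formula.
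\end{abstract}

\tableofcontents

\section{Introduction}
Kronheimer and Mrowka \cite{KM} defined the monopole Floer homology of a balanced sutured manifold $(M,\ga)$ by embedding $M$ in a closed $3$-manifold $Y$, called a closure. A closure is built from an auxiliary surface $T$, and it contains a distinguished closed surface $R$ and a curve $\eta\subset R$. One sets
$$SHM(M,\ga)=HM(Y|R;\Gamma_\eta).$$
If $\xi$ is a contact structure on $M$ with convex boundary and dividing set $\ga$, then Baldwin and Sivek \cite{BS16} extend it to a contact structure $\bar\xi$ on $Y$, using a reduced arc configuration on $T$. The contact invariant of $\bar\xi$, in the sense of Kronheimer, Mrowka, Ozsv\'ath, and Szab\'o \cite{KMOS}, is then an element $\phi_{\bar\xi}\in SHM(-M,-\ga)$.

In \cite{Li}, Li determined how these elements behave under Floer excision. Our main purpose is to simplify the proof of that result. We also treat the connected sum formula from the same paper.

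\subsection{Contact elements under Floer excisions}
For $i=1,2$, let $(M_i,\ga_i,\xi_i)$ be as above, and let $Y_i$ be a closure with connected auxiliary surface $T_i$. Cutting each $T_i$ along a non-separating curve and gluing crosswise gives a connected surface $T$, and hence a closure $Y$ of $M_1\sqcup M_2$. The excision cobordism from $Y_1\sqcup Y_2$ to $Y$ induces a map
\begin{equation}\label{eq_F}
F:HM(-(Y_1\sqcup Y_2)|-(R_1\cup R_2);\Gamma_{-(\eta_1\cup\eta_2)})\ra HM(-Y|-R;\Gamma_{-\eta}).
\end{equation}
We write $\doteq$ for equality up to a unit of the coefficient ring.

\begin{thm}[Li \cite{Li}]\label{thm_intro}
There are integers $n_i$, depending only on $(M_i,\ga_i,\xi_i)$, with the following property. If $g(T_i)\geq n_i+2$ for $i=1,2$, and $\bar\xi_1$, $\bar\xi_2$, $\bar\xi$ are any extensions of $\xi_1$, $\xi_2$, $\xi_1\cup\xi_2$ to $Y_1$, $Y_2$, $Y$ given by reduced arc configurations, then
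$$F(\phi_{\bar\xi_1\cup\bar\xi_2})\doteq\phi_{\bar\xi}.$$
\end{thm}

\begin{rem}
This is Theorem 1.1 of \cite{Li}. Its precise form there, Theorem 3.1, also assumes that $g(T_1)$ and $g(T_2)$ are large, and is stated for specially chosen arc configurations. When $M_i$ is connected, we can take $n_i$ to be the number of $2$-handles in a partial open book for $\xi_i$. Corollary \ref{cor_all_genera} gives the same formula in every genus for the invariant that Baldwin and Sivek extract from these elements.
\end{rem}

Li's proof carries the contact structures through the excision. The excision tori are made pre-Lagrangian, and $\bar\xi_1$ and $\bar\xi_2$ are spliced along them as in Niederkr\"uger and Wendl \cite{NW}. The spliced structure comes from a non-reduced arc configuration, so its contact element must be compared with $\phi_{\bar\xi}$. This requires surgery descriptions and weak fillings in the non-reduced case. The excision map is then evaluated by stacking three cobordisms, cutting the union along a $3$-torus, and applying a gluing theorem.

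None of these steps is needed here. We obtain $Y_1$, $Y_2$, and $Y$ from closures of product sutured manifolds by surgery on links that avoid the excision tori. Surgery and excision then commute, because the two composite cobordisms are diffeomorphic. For products, the theorem says only that an isomorphism takes a generator to a generator.

This scheme is due to Baldwin and Sivek \cite[Section 1.2]{BS16}, who used it to compare closures of one sutured manifold in different genera. Our observation is that it can be run on both sides of an excision at once, for prescribed closures. We share with Li's proof the excision theorem, the existence of partial open books, and the basic properties of contact elements in Theorem \ref{thm_BS}. These all predate \cite{Li}, and none of them relates contact elements to the map $F$. In particular, the proof of Theorem \ref{thm_intro} does not use Baldwin and Sivek's comparison between different genera.

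\subsection{The connected sum formula}
The closure $Y$ also leads quickly to the following result.

\begin{thm}[Li \cite{Li}]\label{thm_sum}
For balanced sutured manifolds $(M_1,\ga_1)$ and $(M_2,\ga_2)$, and with $\intg_2$ coefficients,
$$SHM(M_1\sharp M_2,\ga_1\cup\ga_2)\cong SHM(M_1,\ga_1)\otimes SHM(M_2,\ga_2)\otimes(\intg_2)^2.$$
\end{thm}

The proof in \cite{Li} goes through sutured solid tori, by-pass triangles, and an oriented skein triangle. We use the surgery triangle of an unknot instead. The relevant $S^1\times S^2$ summand already appears in Baldwin and Sivek's treatment of contact $3$-handles \cite{BS16}, and Wang \cite[Section 10]{Wang} derives related formulas from a connected sum theorem for closed $3$-manifolds.

\section{Preliminaries}
\subsection{Closures and Floer excisions}\label{subsec_closures}
Let $\cR$ be the Novikov ring over $\intg$ or over $\intg_2$. For the results of \cite{KM} in characteristic two, see Sivek \cite[Section 2.2]{Sivek}.

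Let $(M,\ga)$ be a balanced sutured manifold, possibly disconnected. An {\it auxiliary surface} is a compact connected oriented surface $T$ with an orientation reversing identification $\partial T\cong\ga$. Fix an oriented non-separating curve $c\subset T$ with an annular neighborhood $A$. Gluing $\partial T\times[-1,1]$ to a neighborhood of $\ga$ in $\partial M$ gives a manifold
$$\widetilde M=M\cup T\times[-1,1]$$
with two boundary components $R_\pm$. They have the same genus, which we require to be at least two. Choose an orientation preserving diffeomorphism $h:R_+\ra R_-$ carrying $c\times\{1\}$ to $c\times\{-1\}$ as oriented curves. After an isotopy, $h(x,1)=(x,-1)$ for all $x\in A$. Use $h$ to join $R_+$ to $R_-$ by a copy of $R_+\times[-1,1]$. Call the resulting closed manifold $Y$, and let $R=R_+\times\{0\}$. Finally, choose an oriented simple closed curve $\eta\subset R$ that meets $A$ in a single arc, crossing $c$ positively.

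\begin{defn}
We call $(Y,R,\eta)$, or simply $Y$, a {\it closure} of $(M,\ga)$, and we write
$$HM(Y|R;\Gamma_\eta)=\bigoplus_{c_1(\mathfrak s)[R]=2g(R)-2}\widecheck{HM}_\bullet(Y,\mathfrak s;\Gamma_\eta).$$
\end{defn}

The annulus $A$ sweeps out a region $A\times S^1\subset Y$ disjoint from $M$, which we call the {\it neck}. We often omit local coefficients from the notation.

For disconnected $3$-manifolds we follow \cite[Section 2.5]{KM}. The chain complex of a disjoint union is the tensor product of the complexes of its components, a disjoint union of cobordisms induces the tensor product of the chain maps, and the composition law holds. Signs are absorbed by $\doteq$.

Now let $Y_i$ be a closure of $(M_i,\ga_i)$ for $i=1,2$, and let $E$ be the complement of the two open necks in $Y_1\sqcup Y_2$. Identify the oriented curves $c_1$ and $c_2$, matching the points $c_i\cap\eta_i$. This identifies both tori $c_i\times S^1$ with a single torus $L$. Cutting along these tori and gluing crosswise produces a closure $(Y,R,\eta)$ of $M_1\sqcup M_2$. Its auxiliary surface $T$ is obtained from $T_1$ and $T_2$ by the same operation along $c_1$ and $c_2$, and either of the two seams can serve as its curve $c$.

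The {\it excision cobordism} from $Y_1\sqcup Y_2$ to $Y$ is
\begin{equation}\label{eq_W}
W=(E\times[0,1])\cup(L\times U),
\end{equation}
where $U$ is an octagon. The product of $L$ with four alternate sides of $U$ is glued to $\partial E\times[0,1]$. Two of the other sides give the necks of $Y_1$ and $Y_2$, and the last two give the regions that replace them in $Y$. Local coefficients on $W$ are given by the $2$-chain
$$\nu=((\eta\cap E)\times[0,1])\cup(\{pt\}\times U).$$
The map $F$ in (\ref{eq_F}) is the one induced by $(-W,-\nu)$.

\begin{thm}[Kronheimer and Mrowka {\cite[Section 3]{KM}}]\label{thm_excision}
The excision map $F$ is an isomorphism. The same is true with all orientations reversed.
\end{thm}

\subsection{Contact handles and contact elements}
A contact structure $\xi$ on $(M,\ga)$ is {\it compatible} if it has convex boundary with dividing set $\ga$. As in \cite{BS16}, we freely adjust it near the boundary by Giroux flexibility.

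A {\it contact $1$-handle} is a tight ball attached along two disks, each meeting the dividing set in one arc. A {\it contact $2$-handle} is a tight ball attached along a neighborhood of a curve that crosses the dividing set twice. For a compact connected oriented surface $S$ with non-empty boundary, let $H(S)$ denote the product sutured manifold $(S\times[-1,1],\partial S\times\{0\})$ with its unique compatible tight contact structure $\xi_S$. We use the existence of partial open books in the following form; see also \cite[Section 2.2]{BS21}.

\begin{thm}[Honda, Kazez, and Mati\'c \cite{HKM}]\label{thm_HKM}
A connected sutured manifold with a compatible contact structure is obtained from some $H(S)$ by attaching contact $2$-handles along disjoint curves.
\end{thm}

A {\it reduced arc configuration} on $T$ consists of one homologically essential simple closed curve $d$ and disjoint arcs from $\partial T$ to $d$, with at least one arc starting on each component of $\partial T$. From it, Baldwin and Sivek \cite[Section 3]{BS16} construct a contact structure on $\widetilde M$. The construction alters $\xi$ only in a small neighborhood of $\ga$, and it does not depend on $(M,\xi)$ outside a collar of $\partial M$. Up to isotopy, the dividing set on $R_\pm$ consists of two parallel copies of $d\times\{\pm1\}$. When $h$ matches these dividing sets and $\eta$ is dual to them, the contact structure closes up to a contact structure $\bar\xi$ on $Y$. We call $\bar\xi$ an {\it extension} of $\xi$; in the language of \cite{BS16}, it makes $Y$ a marked contact closure. Every closure has an extension, since we can take $d=c$. The {\it contact element} is
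$$\phi_{\bar\xi}\in\widecheck{HM}_\bullet(-Y,\mathfrak s_{\bar\xi};\Gamma_{-\eta})\subset HM(-Y|-R;\Gamma_{-\eta}).$$
On a disjoint union of closures, $\phi_{\bar\xi_1\cup\bar\xi_2}$ is the class $\phi_{\bar\xi_1}\otimes\phi_{\bar\xi_2}$.

Suppose $M'$ is obtained from $M$ by attaching a contact $1$-handle. Topologically, the handle is $B\times[-1,1]$, where $B$ is a band with both ends on $\ga$. If $T'$ is an auxiliary surface for $M'$, then $T'\cup B$ is one for $M$, and
$$M'\cup T'\times[-1,1]=M\cup(T'\cup B)\times[-1,1].$$
Thus every closure of $M'$ is also a closure of $M$.

\begin{thm}[Baldwin and Sivek \cite{BS16}]\label{thm_BS}
Contact elements have the following properties.

(1) For a fixed closure $Y$, the element $\phi_{\bar\xi}$ is independent of the extension $\bar\xi$, up to a unit. We denote it by $\phi(Y,\xi)$.

(2) If $(M',\xi')$ is obtained from $(M,\xi)$ by attaching a contact $1$-handle, and $Y$ is a closure of $M'$, then $\phi(Y,\xi')\doteq\phi(Y,\xi)$.

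(3) If $Y$ is a closure of $H(S)$, then $HM(-Y|-R)\cong\cR$, and $\phi(Y,\xi_S)$ is a generator.

(4) Suppose $(Y',\zeta')$ results from contact $(+1)$-surgery on a Legendrian link in a closed contact manifold $(Y,\zeta)$, and the link is disjoint from $\eta$. Let $X$ be the trace of the surgery, with the $2$-chain $\eta\times[0,1]$. Then $\widecheck{HM}(-X)(\phi_\zeta)\doteq\phi_{\zeta'}$.
\end{thm}

Part (1) is \cite[Theorem 1.1]{BS16} in the case where the two marked closures coincide, so that the canonical map between them is the identity up to a unit. Part (2) holds because one contact structure on $Y$ is an extension of both $\xi'$ and $\xi$; see \cite[Section 4.2]{BS16}. Part (3) is the product example in \cite[Section 3]{BS16}. Part (4) is in \cite[Section 2]{BS16}, and rests on work of Hutchings and Taubes \cite{HT}. We apply (1)--(3) only to auxiliary surfaces of genus at least two.

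\section{Contact elements and excisions}
For $i=1,2$, let $(M_i,\ga_i)$ be a balanced sutured manifold with a compatible contact structure $\xi_i$. If $M_i$ is disconnected, join its components by contact $1$-handles. By Theorem \ref{thm_HKM}, the resulting connected manifold is obtained from some $H(S_i)$ by attaching contact $2$-handles. Let $n_i$ be the total number of these $1$-handles and $2$-handles. Let $Y_1$, $Y_2$, $Y$, and $F$ be as in Subsection \ref{subsec_closures}. In view of Theorem \ref{thm_BS}(1), the following is a restatement of Theorem \ref{thm_intro}.

\begin{thm}\label{thm_main}
If $g(T_i)\geq n_i+2$ for $i=1,2$, then
$$F(\phi(Y_1,\xi_1)\otimes\phi(Y_2,\xi_2))\doteq\phi(Y,\xi_1\cup\xi_2).$$
\end{thm}

We deduce this from two lemmas, whose proofs are given afterwards. The first says that we may enlarge $M_i$, inside its given closure, until it becomes a surgery on a product.

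\begin{lem}\label{lem_enlarge}
If $g(T_i)\geq n_i+2$ for $i=1,2$, then we can attach $n_i$ contact $1$-handles to $M_i$, inside $Y_i$ and away from the neck, so that the resulting manifolds $(M_i',\xi_i')$ have the following properties.

(1) $Y_1$, $Y_2$, and $Y$ are closures of $M_1'$, $M_2'$, and $M_1'\sqcup M_2'$, with auxiliary surfaces of genus at least two. Up to units, their contact elements are unchanged when each $\xi_i$ is replaced by $\xi_i'$.

(2) $(M_i',\xi_i')$ results from contact $(+1)$-surgery on a Legendrian link $\Lambda_i$ in the interior of $H(S_i)$.
\end{lem}

Since $M_i'$ and $H(S_i)$ agree near their boundaries, we can replace $M_i'\subset Y_i$ by $H(S_i)$. This gives a closure $Y_i^0$ of $H(S_i)$ with the same neck, the same surface $R_i$, and the same curve $\eta_i$. Excision produces a closure $Y^0$ of $H(S_1)\sqcup H(S_2)$, a cobordism $W^0$, and a map $F^0$. The links avoid the necks, so surgery on $\Lambda_1\cup\Lambda_2\subset Y^0$ yields $Y$. Let $X$ be the trace of this surgery, and let $X_i$ be the trace of the surgery on $\Lambda_i\subset Y_i^0$.

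\begin{lem}\label{lem_square}
The following square commutes up to a unit:
$$\xymatrix@C=45pt{
HM(-(Y_1^0\sqcup Y_2^0)|-(R_1\cup R_2))\ar[r]^-{F^0}\ar[d]_{HM(-(X_1\sqcup X_2))}&HM(-Y^0|-R)\ar[d]^{HM(-X)}\\
HM(-(Y_1\sqcup Y_2)|-(R_1\cup R_2))\ar[r]^-{F}&HM(-Y|-R).
}$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Consider the elements
$$x=\phi(Y_1^0,\xi_{S_1})\otimes\phi(Y_2^0,\xi_{S_2}),\qquad y=\phi(Y^0,\xi_{S_1}\cup\xi_{S_2})$$
in the top row of the square. By Theorem \ref{thm_BS}(3) and the K\"unneth formula, the upper left module is free of rank one with generator $x$. The upper right module is likewise free of rank one with generator $y$. Indeed, cut the auxiliary surface of $Y^0$ along an arc that misses $c$ and joins a suture of $H(S_1)$ to a suture of $H(S_2)$. This exhibits $Y^0$ as a closure of $H(S_1\natural S_2)$, which is $H(S_1)\sqcup H(S_2)$ with a contact $1$-handle attached, so parts (2) and (3) of Theorem \ref{thm_BS} apply. Since $F^0$ is an isomorphism, we conclude that
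$$F^0(x)\doteq y.$$

Extensions are constructed near the boundary of the sutured manifold, while $\Lambda_i$ lies in its interior. Hence contact $(+1)$-surgery turns an extension of $\xi_{S_i}$ to $Y_i^0$ into an extension of $\xi_i'$ to $Y_i$. It also turns an extension of $\xi_{S_1}\cup\xi_{S_2}$ to $Y^0$ into an extension of $\xi_1'\cup\xi_2'$ to $Y$. Theorem \ref{thm_BS}(4) and Lemma \ref{lem_enlarge}(1) therefore give
\begin{align*}
HM(-(X_1\sqcup X_2))(x)&\doteq\phi(Y_1,\xi_1)\otimes\phi(Y_2,\xi_2),\\
HM(-X)(y)&\doteq\phi(Y,\xi_1\cup\xi_2).
\end{align*}
The theorem follows by applying Lemma \ref{lem_square} to $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_enlarge}]
We first find $1$-handles satisfying (2), recalling the argument of \cite[Section 4.2.3]{BS16}. Let $s\subset\partial H(S_i)$ be the attaching curve of one of the $2$-handles, realized as a Legendrian curve. It crosses the dividing set twice, so its surface framing is its contact framing plus one. Push $s$ into an invariant collar of the boundary, and take a standard neighborhood $V$ of the push-off that meets $\partial H(S_i)$ in an annulus around $s$. Then $H(S_i)$ is a copy of itself with $V$ glued on along an annulus around $s$.

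Contact $(+1)$-surgery on the push-off replaces $V$ by a tight solid torus with meridian $s$. Two convex meridian disks, each with a single dividing arc, cut this solid torus into two tight balls, one of which contains the gluing annulus. That ball is a contact $2$-handle attached along $s$. The other ball is a contact $1$-handle attached along the two disks.

Let $\Lambda_i$ consist of the push-offs of all the attaching curves. Surgery on $\Lambda_i$ then attaches all the $2$-handles to $H(S_i)$, together with one $1$-handle for each of them. Counting also the handles that joined the components of $M_i$, we see that the result $M_i'$ is $M_i$ with $n_i$ contact $1$-handles attached.

We now place these handles in $Y_i$, one at a time. The feet of a handle are two points of $\partial T_i$. The surface $T_i\setminus A_i$ is connected and has positive genus, so they are joined by a properly embedded arc in $T_i\setminus A_i$ that does not separate it. If $B$ is a neighborhood of this arc, then $B\times[-1,1]$ is the required handle. Removing $B$ from $T_i$ leaves an auxiliary surface for $M_i\cup B\times[-1,1]$, in which $c_i$ is still non-separating and whose genus has dropped by at most one. We can therefore repeat this step $n_i$ times, ending with genus at least two.

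Each band avoids $A_i$, so it also lies in $T$. Removing it from $T$ gives the surface obtained by cutting and re-gluing the two smaller auxiliary surfaces. Thus, at every step, $Y_1$ and $Y_2$ are closures of the enlarged manifolds, and $Y$ is a closure of their disjoint union. By Theorem \ref{thm_BS}(2), each step changes the three contact elements only by units. This proves (1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_square}]
Let $E^0$ be the complement of the open necks in $Y_1^0\sqcup Y_2^0$. Let $X_E$ be the trace of the surgery on $\Lambda_1\cup\Lambda_2\subset E^0$. It is a cobordism from $E^0$ to $E$ that is a product near $\partial E$ and near $R\cap E$. By (\ref{eq_W}), after absorbing collars into $X_E$ and into the octagon $U$, we have
$$W^0\cup_{Y^0}X\;\cong\;X_E\cup(L\times U)\;\cong\;(X_1\sqcup X_2)\cup_{Y_1\sqcup Y_2}W.$$
These diffeomorphisms are the identity on the ends, and they carry both $2$-chains to $((\eta\cap E)\times[0,1])\cup(\{pt\}\times U)$.

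In this $4$-manifold we have $[R]=[R_1]+[R_2]$ and $\chi(R)=\chi(R_1)+\chi(R_2)$. So, in either decomposition, the condition on spin$^c$ structures at the middle level follows from the condition at the incoming end. By the composition law, both routes around the square give the map induced by this one cobordism, with its orientation reversed.
\end{proof}

We close the section with a version for closures of arbitrary genus. Baldwin and Sivek \cite{BS15} constructed canonical isomorphisms $\Psi$, defined and transitive up to units, between the Floer homologies of any two closures of a sutured manifold. By \cite[Theorem 1.2]{BS16}, these identify the contact elements of all closures of sufficiently large genus, and this common element is their invariant of $\xi$. Let $\psi(Y,\xi)$ be its representative in an arbitrary closure $Y$.

\begin{cor}\label{cor_all_genera}
For closures $Y_1$ and $Y_2$ of any genus,
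$$F(\psi(Y_1,\xi_1)\otimes\psi(Y_2,\xi_2))\doteq\psi(Y,\xi_1\cup\xi_2).$$
\end{cor}

\begin{proof}
Let $\Sigma$ be a closed surface of genus two. By \cite[Section 5]{BS15}, excision with $\Sigma\times S^1$ raises the genus of a closure by one, and the corresponding map $\Psi$ is the excision map with a generator inserted for $\Sigma\times S^1$. Perform this excision on $Y_1$ along a parallel copy of $c_1\times S^1$ just outside the neck. The same torus lies in $Y$, and we perform the excision there too.

Let $F^+$ be the map (\ref{eq_F}) for the new closures. The two excisions take place in disjoint regions, so the proof of Lemma \ref{lem_square}, with the new excision cobordism in place of the surgery trace, gives
$$\Psi(F(x_1\otimes x_2))\doteq F^+(\Psi(x_1)\otimes x_2)$$
for all $x_i\in HM(-Y_i|-R_i)$. Since $\Psi$ is an isomorphism preserving $\psi$, the claim for $F^+$ implies the claim for $F$. The same holds with the roles of $Y_1$ and $Y_2$ exchanged. We may thus raise both genera until $\psi\doteq\phi$ in all three closures and Theorem \ref{thm_main} applies.
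\end{proof}

\begin{rem}
We do not claim that $\phi(Y,\xi)\doteq\psi(Y,\xi)$ in small genus. Nor do we address the conjecture in \cite{Li} about a connected sutured manifold with a disconnected auxiliary surface.
\end{rem}

\section{Connected sum formula}
In this section, Floer homology has untwisted $\intg_2$ coefficients unless a local system is displayed, and $\cR$ is the mod $2$ Novikov ring, which is a field.

\begin{proof}[Proof of Theorem \ref{thm_sum}]
Let $Y_1$, $Y_2$, and $Y$ be as in Subsection \ref{subsec_closures}. Every closure satisfies $HM(Y|R;\Gamma_\eta)\cong HM(Y|R)\otimes\cR$, by \cite[Corollary 3.4]{KM} and \cite[Section 2.2]{Sivek}. So Theorem \ref{thm_excision} and the K\"unneth formula give
$$\dim HM(Y|R)=\dim SHM(M_1,\ga_1)\cdot\dim SHM(M_2,\ga_2).$$

The auxiliary data for $Y$ also define a closure $(Y',R)$ of $M_1\sharp M_2$. It is obtained from $Y$ by removing a ball from each $M_i$ and identifying the two boundary spheres. Since $Y\setminus R$ is connected, these balls lie in a larger ball disjoint from $R$. Hence $Y'=Y\sharp(S^1\times S^2)$ is the $0$-surgery on an unknot in that ball. The $(+1)$-surgery on this unknot is $Y$ again.

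The maps in the surgery exact triangle of \cite[Theorem 2.4]{KMOS} are induced by $2$-handle cobordisms. Here these contain $R\times[0,1]$, so the triangle restricts to an exact triangle
$$\xymatrix{
HM(Y|R)\ar[rr]^-{f}&&HM(Y'|R)\ar[ld]\\
&HM(Y|R).\ar[lu]&
}$$
The $2$-handle defining $f$ is attached along a $0$-framed unknot, so it is cancelled by a $3$-handle attached away from $R$. Thus $f$ is injective, and the triangle becomes a short exact sequence. Therefore $\dim HM(Y'|R)=2\dim HM(Y|R)$, as required.
\end{proof}

\end{document}
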